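\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Kf}{\mathfrak{K}}
\DeclareMathOperator{\BDO}{BDO}
\DeclareMathOperator{\VN}{VN}
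\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Invariant band-dominated operators on Lie groups\\ and reductive $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the locally compact form of Roe's invariant translation approximation property for all real linear algebraic groups, more generally for all Lie groups with finitely many components whose Levi subgroups have finite centre, and for all connected reductive $p$-adic groups. That is, a locally compact convolution operator on $L^2(G)$ belongs to $C^*_r(G)$ as soon as it is band-dominated. Earlier results of this kind require the approximation property of Haagerup and Kraus, which fails in higher rank. As an application, the equivariant Roe algebra of a proper cocompact action of such a group is the whole fixed point algebra of the Roe algebra.
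\end{abstract}

\section{Introduction}

An operator on $\ell^2(\Z)$ commutes with the shift exactly when its matrix is constant along the diagonals. Suppose that such an operator is a norm limit of band matrices. The approximating matrices need not be constant along the diagonals, but averaging them over all shifts repairs this. The operator is therefore a limit of finite linear combinations of shifts, which means that its symbol is continuous.

The same question can be asked on any locally compact group $G$. Let $\lambda$ be the left regular representation, $\VN(G)=\lambda(G)''$ the algebra of convolution operators, and $\BDO(G)$ the norm closure of the band operators on $L^2(G)$. Every element of $C^*_r(G)$ lies in $\VN(G)\cap\BDO(G)$ and is locally compact. If the converse holds, we say that $G$ has the \emph{invariant translation approximation property} (ITAP). Roe \cite[Section 11.5]{Roe} introduced this property for discrete groups, where local compactness is automatic, and raised the question of which groups have it. Its locally compact form decides whether the invariant elements of a Roe algebra can be approximated by \emph{invariant} operators of finite propagation, and so whether two natural definitions of the equivariant Roe algebra agree.

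If $G$ is not amenable, averaging is no longer possible. Zacharias \cite{Zacharias} replaced it by completely bounded Fourier multipliers and obtained the ITAP for all discrete groups with the approximation property (AP) of Haagerup and Kraus \cite{HK}. Crann and Neufang \cite{CN} proved the corresponding slice map property for crossed products by locally compact groups with the AP. This method cannot go further. The Fej\'er theorem on which it rests is equivalent to the AP \cite{CN}, and for exact discrete groups so is the ITAP with operator space coefficients \cite{Zacharias}; see also \cite{KU}. On the other hand, $\SL_3(\R)$ and $\SL_3(\mathbb Q_p)$ do not have the AP \cite{LdlS}, and neither does any connected Lie group with a simple Levi factor of real rank at least two \cite{HdL,HKdL}. We know of no published example of a group with the ITAP but without the AP.

We show here that the rank plays no role for the ITAP of these groups.

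\begin{mainthm}\label{thm:A}
Let $G$ be either
\begin{itemize}
\item[(a)] a Lie group with finitely many connected components whose Levi subgroups have finite centre, or
\item[(b)] the group of rational points of a connected reductive group over a $p$-adic field.
\end{itemize}
Then
\[C^*_r(G)=\{T\in\VN(G)\cap\BDO(G): T\text{ is locally compact}\}.\]
\end{mainthm}

A Levi subgroup in (a) is a maximal semisimple analytic subgroup. Every closed subgroup of $\mathrm{GL}_n(\R)$ with finitely many components satisfies (a), and hence so does every real linear algebraic group.

\begin{mainthm}\label{thm:B}
Let $G$ be as in Theorem \ref{thm:A}.
\begin{itemize}
\item[(i)] Every $T\in\VN(G)\cap\BDO(G)$ is a multiplier of $C^*_r(G)$. It belongs to $C^*_r(G)$ if and only if $\|\lambda(g)T-T\|\to0$ as $g\to e$.
\item[(ii)] Let $G$ act properly, cocompactly and isometrically on a proper metric space $Z$, and let $\Ec$ carry a covariant representation of $C_0(Z)$. Then every $G$-invariant element of the Roe algebra of $\Ec$ is a norm limit of $G$-invariant locally compact operators of finite propagation.
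\end{itemize}
\end{mainthm}

The proof does not construct the approximants by truncation. We first realize $T$ as an element of the crossed product $C(G/P)\rtimes G$, where $P$ is a cocompact amenable subgroup. For reductive $G$, this element acts on every parabolically induced family, and the action is norm continuous in the parameter because a change of parameter is a modulation. The main point is to identify this continuous function with the Plancherel transform of $T$, which is only defined almost everywhere. Harish-Chandra's theory then places $T$ in $C^*_r(G)$. General Lie groups are reduced to semisimple ones by Mackey's method, a strategy familiar from the work of Chabert, Echterhoff and Nest on the Connes--Kasparov conjecture \cite{CEN}.

Two cases are not settled here. One is that of Levi subgroups with infinite centre. The other is that of discrete groups such as $\SL_3(\Z)$, where the ITAP is also an obstruction to a noncommutative version of Dani's factor theorem \cite{HLB}. For discrete subgroups of our groups we only obtain the weaker statement in Example \ref{ex}(c).

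Section \ref{sec:crossed} contains the definitions and translates the ITAP into a statement about representations of a crossed product. Reductive groups are treated in Section \ref{sec:reductive}. In Section \ref{sec:Lie} we complete the proofs of both theorems and give some examples. A partition of unity used in Section \ref{sec:crossed} is constructed in the appendix.

\section{Band-dominated operators and crossed products}\label{sec:crossed}

Throughout, groups are second countable and locally compact and carry a left Haar measure. Hilbert spaces are separable, representations are nondegenerate, and $\Kf(\Ec)$ denotes the compact operators on $\Ec$. We write $(\rho(g)\xi)(s)=\Delta(g)^{1/2}\xi(sg)$ for the right regular representation, so that $\VN(G)=\rho(G)'$, and $M_f$ for multiplication by $f$. Band operators are defined without a metric, as is done for abelian groups in \cite{FH}.

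\begin{definition}
A bounded operator $T$ on $L^2(G)\otimes\Ec$ is a \emph{band operator} if there is a compact set $C\subseteq G$ with $\supp(T\xi)\subseteq C\cdot\supp\xi$ for all $\xi$. Norm limits of band operators are called \emph{band-dominated}. The operator $T$ is \emph{locally compact} if $M_fT$ and $TM_f$ are compact for all $f\in C_c(G)$.

For $\Ec=\C$ the band-dominated operators form a $C^*$-algebra $\BDO(G)$. We let $\Ic(G)$ be the set of locally compact elements of $\VN(G)\cap\BDO(G)$, and say that $G$ has the ITAP if $\Ic(G)=C^*_r(G)$.
\end{definition}

\begin{assumption}\label{ass}
The group $G$ has a closed amenable subgroup $P$ such that $X:=G/P$ is compact. We put $o:=eP$.
\end{assumption}

\begin{remarks}\label{rem}~
\begin{itemize}
\item[(a)] In a reductive $p$-adic group we take for $P$ a minimal parabolic subgroup. In a Lie group with finitely many components we take the preimage in $G^0$ of a minimal parabolic subgroup of the adjoint group of $G^0/R$, where $R$ is the radical.
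\item[(b)] The action of $G$ on $X$ is amenable, and so is its restriction to any closed subgroup $H$. Hence the full and reduced crossed products of $C(X)$ by $H$ coincide \cite{AD}.
\item[(c)] The ITAP passes to quotients by finite normal subgroups $D$. Indeed, if $e_D$ is the averaging projection, then $L^2(G/D)=e_DL^2(G)$, $\Ic(G/D)\subseteq e_D\Ic(G)$ and $C^*_r(G/D)=e_DC^*_r(G)$.
\end{itemize}
\end{remarks}

For a closed subgroup $H\subseteq G$ let $\Ac(H):=C(X)\rtimes H$. This is a completion of $C_c(H\times X)$, and it contains $C^*_r(H)$ as the closure of the functions that are constant in the second variable. By Remark \ref{rem}(b), every covariant pair $(\pi,\varphi)$ defines a representation
\[\theta(y)=\int_H\varphi(y(h,\cdot))\,\pi(h)\,\mathrm dh\]
of $\Ac(H)$. For $z\in X$ we have the regular representation on $L^2(H)$,
\begin{equation}\label{eq:regular}
[\Lambda_z^H(y)\xi](s)=\int_H y(h,sz)\,\xi(h^{-1}s)\,\mathrm dh .
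\end{equation}
These representations satisfy
\begin{equation}\label{eq:covariance}
\|y\|=\sup_{z\in X}\|\Lambda^H_z(y)\|,\qquad \Lambda^H_{hz}(y)=\rho(h)\Lambda^H_z(y)\rho(h)^* .
\end{equation}
We omit the superscript if $H=G$, and define
\[\Fc(H):=\{y\in\Ac(H):\Lambda_z^H(y)\text{ does not depend on }z\in X\}.\]

\begin{lemma}\label{lem:F}
If $H$ has the ITAP, then $\Fc(H)=C^*_r(H)$.
\end{lemma}

\begin{proof}
For $y\in C_c(H\times X)$ the operator $\Lambda_z^H(y)$ is a band operator with continuous kernel, so it is locally compact. By \eqref{eq:covariance}, $\Lambda^H_z$ therefore maps $\Fc(H)$ isometrically into $\Ic(H)$. It is the identity on the subalgebra $C^*_r(H)$, which by assumption is all of $\Ic(H)$.
\end{proof}

Since $G$ is transitive on $X$, the representation $\Lambda_o$ of $\Ac(G)$ is isometric. Its range contains all the operators we are interested in.

\begin{proposition}\label{prop:range}
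Let $T$ be a locally compact band-dominated operator on $L^2(G)\otimes\Ec$ that commutes with $\rho(G)\otimes1$. Then $T\in\Lambda_o(\Ac(G))\otimes\Kf(\Ec)$. In particular, $\Ic(G)=\Lambda_o(\Fc(G))$, and $G$ has the ITAP if and only if $\Fc(G)=C^*_r(G)$.
\end{proposition}

\begin{proof}
Let $f\in C_c(G)$ be real with $\int_Pf(sp)^2\,\mathrm dp=1$ for all $s$. Since $\rho(p)M_f\rho(p)^*=M_{f(\cdot\,p)}$, the weak integral
\[\Psi_f(B):=\int_P\rho(p)M_fBM_f\rho(p)^*\,\mathrm dp\]
defines a unital completely positive map. Call an operator on $L^2(G)$ elementary if it has the form $(B\xi)(s)=\int_G k(g,s)\xi(g^{-1}s)\,\mathrm dg$ with $k\in C_c(G\times G)$. If $B$ is elementary, then so is $M_fBM_f$, say with function $k'$, and
\[\Psi_f(B)=\Lambda_o(y),\qquad y(g,sP):=\int_Pk'(g,sp)\,\mathrm dp .\]
The elementary operators are dense in $\Kf(L^2(G))$. Thus $\Psi_f$ maps the compact operators on $L^2(G)\otimes\Ec$ into $\Lambda_o(\Ac(G))\otimes\Kf(\Ec)$.

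If $f'\in C_c(G)$ equals $1$ on $\supp f$, then $\Psi_f(T)=\Psi_f(M_{f'}T)$, so $\Psi_f(T)$ lies in this algebra. Since $T$ is invariant, we also have $\Psi_f(T)=\int_PM_{f(\cdot\,p)}TM_{f(\cdot\,p)}\,\mathrm dp$. By Lemma \ref{lem:partition}, such operators approximate $T$ in norm. This proves the first assertion. If $\Ec=\C$ and $T=\Lambda_o(y)$, then $y\in\Fc(G)$ by \eqref{eq:covariance}, and the rest follows.
\end{proof}

Taking $P=G$ shows that amenable groups have the ITAP. In general we test membership in $C^*_r(G)$ in representations. The following lemma adapts de Branges' proof of the Stone--Weierstrass theorem \cite{dB}.

\begin{lemma}\label{lem:extreme}
Let $y\in\Ac(G)\setminus C^*_r(G)$. Then there is a representation $\theta$ of $\Ac(G)$, with covariant pair $(\pi,\varphi)$, such that
\[\theta(y)\notin\pi(G)''\qquad\text{and}\qquad\pi(G)''\cap\theta(\Ac(G))'=\C1 .\]
\end{lemma}

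\begin{proof}
By the Hahn--Banach and Krein--Milman theorems, the unit ball of the annihilator of $C^*_r(G)$ has an extreme point $\psi$ with $\psi(y)\neq0$. Polar decomposition gives $\psi=\langle\theta(\cdot)\xi,\eta\rangle$ with unit vectors $\xi,\eta$, where $\xi$ is cyclic. The functional $\langle\,\cdot\,\xi,\eta\rangle$ vanishes on $\pi(G)''$, so $\theta(y)\notin\pi(G)''$.

Let $q$ be a projection in $\pi(G)''\cap\theta(\Ac(G))'$. Then $\psi_1:=\langle\theta(\cdot)q\xi,q\eta\rangle$ and $\psi_2:=\psi-\psi_1$ annihilate $C^*_r(G)$, and
\[\|\psi_1\|+\|\psi_2\|\leq\|q\xi\|\,\|q\eta\|+\|(1-q)\xi\|\,\|(1-q)\eta\|\leq1 .\]
By extremality, $\psi_1=t\psi$ for some $t\in[0,1]$. This identity extends to $\theta(\Ac(G))''$. Evaluating it on $\theta(\Ac(G))q$ gives $\psi_1=t\psi_1$, so $t\in\{0,1\}$. Accordingly $q\xi=0$ or $q\xi=\xi$, and $q\in\{0,1\}$ because $\xi$ is cyclic.
\end{proof}

We use induction of covariant pairs in the sense of Green \cite{Green}; see also \cite{Williams}. If $(\tau,\varphi)$ is a covariant pair for $H$, then the induced pair acts on the space of $\Ind_H^G\tau$. Every $B\in\tau(H)'$ induces an operator $\Ind B$ on this space. In the next lemma $B$ is not required to commute with $\varphi$.

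\begin{lemma}\label{lem:induction}
Let $H\subseteq G$ be a closed subgroup with the ITAP, and let $\theta$ be the representation of $\Ac(G)$ induced from a covariant pair $(\tau,\varphi)$ for $H$. Then $\theta(y)$ commutes with $\Ind B$ for all $y\in\Fc(G)$ and $B\in\tau(H)'$.
\end{lemma}

\begin{proof}
The induced space is a completion of $C_c(G)\odot\Hc_\tau$, with $(\Ind B)(f\otimes\xi)=f\otimes B\xi$. Fix $f,f'\in C_c(G)$. The $\Ac(H)$-valued inner product on Green's bimodule gives an element $y':=\langle f',y\cdot f\rangle\in\Ac(H)$, independent of $(\tau,\varphi)$, such that
\begin{equation}\label{eq:green}
\langle\theta(y)(f\otimes\xi),f'\otimes\xi'\rangle=\langle(\varphi\rtimes\tau)(y')\xi,\xi'\rangle .
\end{equation}
By induction in stages, the representation induced from $\Lambda_z^H$ is equivalent to $\Lambda_z$. The equivalence is the usual unitary between $\Ind_H^G\lambda_H$ and $\lambda_G$, which does not depend on $z$. Applying \eqref{eq:green} to these representations shows that $y'\in\Fc(H)$. Hence $y'\in C^*_r(H)$ by Lemma \ref{lem:F}.

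For the given pair, $(\varphi\rtimes\tau)(y')$ therefore commutes with $B$. By \eqref{eq:green},
\[\langle\theta(y)(f\otimes B\xi),f'\otimes\xi'\rangle=\langle\theta(y)(f\otimes\xi),f'\otimes B^*\xi'\rangle .\qedhere\]
\end{proof}

\begin{corollary}\label{cor:extension}
If $G$ has a closed normal subgroup $H$ with the ITAP such that $G/H$ is amenable, then $G$ has the ITAP.
\end{corollary}

\begin{proof}
Let $y\in\Fc(G)$, let $\theta$ be a representation with covariant pair $(\pi,\varphi)$, and let $B\in\pi(G)'$. The representation $\theta'$ given by $(\pi\otimes\lambda_{G/H},\varphi\otimes1)$ is induced from $(\pi|_H,\varphi)$, and $\Ind B$ corresponds to $B\otimes1$. So $\theta'(y)$ commutes with $B\otimes1$.

Choose almost invariant unit vectors $\eta_j\in L^2(G/H)$ and put $V_j\xi:=\xi\otimes\eta_j$. Then $V_j^*\theta'(\cdot)V_j\to\theta(\cdot)$ in norm on $C_c(G\times X)$, and hence on $\Ac(G)$. Thus $\theta(y)$ commutes with $B$. Now apply Lemma \ref{lem:extreme} and Proposition \ref{prop:range}.
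\end{proof}

\section{Reductive groups and the Plancherel transform}\label{sec:reductive}

In this section $G$ is a connected semisimple Lie group with finite centre, not necessarily linear, or a group as in Theorem \ref{thm:A}(b). It is unimodular. We let $P$ be a minimal parabolic subgroup and $K$ a maximal compact subgroup with $G=KP$.

Consider a pair $d=(Q,\sigma)$ of the following kind. The group $Q=LN\supseteq P$ is a parabolic subgroup with its standard Levi decomposition, and $A$ is the split component of the centre of $L$, so that $AN\subseteq P$. The representation $\sigma$ of $L$ on $V$ is irreducible, unitary and square-integrable modulo $A$. We denote by $\omega$ the character by which $A$ acts, by $\overline N$ the opposite unipotent radical, and by $\delta(l)$ the modulus of conjugation by $l\in L$ on $N$.

Let $\Xc$ be the group of unitary unramified characters of $L$, with its Haar measure. In the real case $L=MA$, and these are the unitary characters that are trivial on $M$. Each $\chi\in\Xc$ extends to a continuous function on $G$ by $\chi(kln):=\chi(l)$. For any function $v$ on $G$ we write
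\[v_\chi:=\overline\chi\,v .\]

Let $I$ be the Hilbert space of functions $v\colon G\to V$ with $v(gln)=\delta(l)^{-1/2}\sigma(l)^{-1}v(g)$. With a suitable Haar measure on $\overline N$, its inner product is
\begin{equation}\label{eq:cell}
\langle v,w\rangle=\int_K\langle v(k),w(k)\rangle\,\mathrm dk=\int_{\overline N}\langle v(\bar n),w(\bar n)\rangle\,\mathrm d\bar n .
\end{equation}
The representation $\pi_\chi=\Ind_Q^G(\sigma\otimes\chi)$ acts on $I$ by $(\pi_\chi(g)v)_\chi=v_\chi(g^{-1}\,\cdot)$. We add an index $d$ when several pairs occur. The following theorem is all that we need from tempered representation theory.

\begin{theorem}\label{thm:HC}
There is a countable family of pairs $d$ with the following properties.
\begin{itemize}
\item[(i)] There are continuous functions $\mu_d\geq0$ on $\Xc_d$, positive almost everywhere, such that
\[\|\xi\|_2^2=\sum_d\int_{\Xc_d}\|\pi_{d,\chi}(\xi)\|_{\mathrm{HS}}^2\,\mu_d(\chi)\,\mathrm d\chi,\qquad\xi\in C_c(G).\]
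\item[(ii)] For each $d$ there are a finite group $W_d$ of affine automorphisms of $\Xc_d$ and unitaries $U_{w,\chi}$, strongly continuous in $\chi$, which intertwine $\pi_{d,\chi}$ and $\pi_{d,w\chi}$. The representations $\pi_{d,\chi}$ define an isomorphism
\[C^*_r(G)\cong\bigoplus_dC_0(\Xc_d,\Kf(I_d))^{W_d}.\]
The sum is a $c_0$-sum, and invariance of $b$ means $U_{w,\chi}b(\chi)=b(w\chi)U_{w,\chi}$.
\end{itemize}
\end{theorem}

For real groups, (i) is Harish-Chandra's Plancherel theorem \cite{HC}, and the unitaries are the normalized intertwining operators \cite{KS}. Part (ii) is the norm closure of the description of the Schwartz algebra by its Fourier transform \cite{Arthur,HC}. For linear groups it is stated in this form in \cite[Theorem 6.8]{CCH}. For $p$-adic groups see \cite{Waldspurger} and \cite[Theorem 2.5]{Plymen}.

By (i), the field $\pi_{d,\chi}(\xi)$ is defined almost everywhere for every $\xi\in L^2(G)$. Each $T\in\VN(G)$ is determined by its \emph{Plancherel transform}, a measurable field of operators $T_d(\chi)$ of norm at most $\|T\|$ with
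\[\pi_{d,\chi}(T\xi)=T_d(\chi)\,\pi_{d,\chi}(\xi)\quad\text{almost everywhere}.\]
To obtain this field, approximate $T$ strongly by a sequence $b_j\in C^*_r(G)$ with $\|b_j\|\leq\|T\|$. Along a subsequence, $\pi_{d,\chi}(b_j)$ converges strongly for almost every $\chi$. This also shows that $T_d$ is $W_d$-invariant almost everywhere.

We now fix $d$ and construct a continuous candidate for $T_d$. Let $J$ be the space of $\Ind_{AN}^G\omega$. It consists of the functions $\xi\colon G\to\C$ with
\[\xi(gan)=\delta(a)^{-1/2}\,\overline{\omega(a)}\,\xi(g),\qquad\|\xi\|^2=\int_K\int_{L/A}|\xi(kl)|^2\,\delta(l)\,\mathrm dl\,\mathrm dk<\infty .\]
The functions $\xi_\chi$ form the space of $\Ind_{AN}^G(\omega\chi)$. Since $AN\subseteq P$, the algebra $C(X)$ acts on them by multiplication. We obtain representations $\theta_\chi$ of $\Ac(G)$ on $J$, given for $y\in C_c(G\times X)$ by the same formula as $\Lambda_o$:
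\begin{equation}\label{eq:theta}
(\theta_\chi(y)\xi)_\chi(s)=\int_Gy(g,sP)\,\xi_\chi(g^{-1}s)\,\mathrm dg .
\end{equation}

\begin{lemma}\label{lem:modulation}
For every $y\in\Ac(G)$ the map $\chi\mapsto\theta_\chi(y)$ is norm continuous.
\end{lemma}

\begin{proof}
By density we may assume $y\in C_c(G\times X)$. Then $\theta_\chi(y)=\theta_1(y^\chi)$, where
\[y^\chi(g,sP):=\chi(s)\,\overline{\chi(g^{-1}s)}\,y(g,sP).\]
These functions have a fixed compact support and depend continuously on $\chi$ in the supremum norm.
\end{proof}

For $c\in V$ define $E_c\colon I\to J$ by $(E_cv)(g):=\langle v(g),c\rangle$. By the Schur orthogonality relations for $\sigma$, we can normalize the measure on $L/A$ so that
\begin{equation}\label{eq:schur}
E_c^*E_c=\|c\|^2\cdot1 .
\end{equation}
For $\xi\in J$ and $f\in C_c(G)$ put $[\xi,f]_\chi:=\int_G\xi_\chi\overline f$. Integration in the coordinates $G=KLN$ gives $|[\xi,f]_\chi|\leq C_f\|\xi\|$, with $C_f$ independent of $\chi$. Comparing \eqref{eq:regular} with \eqref{eq:theta}, we get
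\begin{equation}\label{eq:adjoint}
[\xi,\Lambda_o(y)f]_\chi=[\theta_\chi(y)^*\xi,f]_\chi,\qquad y\in C_c(G\times X).
\end{equation}

The next proposition is the central step. The limit computed in its proof is the one behind Langlands' asymptotic formula for matrix coefficients \cite{Langlands}. Comparing $L^2(G)$ with a boundary representation through such a limit is in the spirit of the Bernstein maps of \cite{SV}. We use vectors supported in the open cell, for which the limit exists at every unitary parameter, including the singular ones.

\begin{proposition}\label{prop:continuous}
Let $y\in\Fc(G)$ and $T=\Lambda_o(y)$. Then $T_d$ agrees almost everywhere with a norm continuous function on $\Xc$.
\end{proposition}

\begin{proof}
It suffices to prove this near an arbitrary $\chi_0\in\Xc$.

Choose a continuous $v\in I$ whose support in $G/Q$ is a compact subset of the open cell $\overline NQ/Q$ and which satisfies $\int_{\overline N}v_{\chi_0}\neq0$. Let $F\in C_c(N)$ be nonnegative with integral $1$, and put $v'(\chi):=\int_NF(n)\pi_\chi(n)v\,\mathrm dn$. If the support of $F$ is close enough to $e$, then all the functions $v'(\chi)$ are supported in one compact subset of the open cell, and the continuous function
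\[c(\chi):=\int_{\overline N}v'(\chi)_\chi(\bar n)\,\mathrm d\bar n\in V\]
does not vanish at $\chi_0$. Let $\Omega$ be a compact neighbourhood of $\chi_0$ on which $c$ has no zeros. We will show that
\begin{equation}\label{eq:formula}
T_d(\chi)=\|c(\chi)\|^{-2}\,E_{c(\chi)}^*\,\theta_\chi(y)\,E_{c(\chi)}\quad\text{for almost every }\chi\in\Omega .
\end{equation}
The right-hand side is norm continuous by Lemma \ref{lem:modulation} and \eqref{eq:schur}.

Choose $a_j\in A$ such that $a_j\bar na_j^{-1}\to e$ uniformly on compact subsets of $\overline N$. Let $\Hc:=L^2(\Omega,\mu_d\,\mathrm d\chi;I)$ and define $S_j\colon L^2(G)\to\Hc$ by
\[(S_j\xi)(\chi):=\overline{(\omega\chi)(a_j)}\;\pi_\chi(\xi)\,\pi_\chi(a_j)v .\]
Theorem \ref{thm:HC}(i) and the definition of $T_d$ give
\begin{equation}\label{eq:S}
\|S_j\|\leq\|v\|,\qquad S_jT=T_dS_j ,
\end{equation}
where $T_d$ acts pointwise on $\Hc$.

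Next put $F_j(n):=\delta(a_j)^{-1/2}F(a_j^{-1}na_j)$, so that $\|F_j\|_{L^2(N)}=\|F\|_{L^2(N)}$. For $f\in C_c(G)$ let
\[f*F_j:=\int_NF_j(n)\,\rho(n^{-1})f\,\mathrm dn .\]
Young's inequality on $N$ gives a bound independent of $j$:
\begin{equation}\label{eq:young}
\|f*F_j\|_2^2\leq\|F\|_{L^2(N)}^2\int_N|\langle\rho(n)f,f\rangle|\,\mathrm dn<\infty .
\end{equation}
Moreover,
\[S_j(f*F_j)(\chi)=\delta(a_j)^{1/2}\,\overline{(\omega\chi)(a_j)}\;\pi_\chi(f)\,\pi_\chi(a_j)\,v'(\chi).\]
Let $w\in I$ be continuous and set $w'(\chi):=\pi_\chi(f)^*w$, that is, $w'(\chi)_\chi(s)=\int_G\overline{f(g)}\,w_\chi(gs)\,\mathrm dg$. For $u\in I$ and $a\in A$ we have
\[u_\chi(a^{-1}\bar n)=\delta(a)^{1/2}(\omega\chi)(a)\,u_\chi(a^{-1}\bar na),\]
and the substitution $\bar n\mapsto a\bar na^{-1}$ has Jacobian $\delta(a)^{-1}$. Hence \eqref{eq:cell} yields
\[\langle w,S_j(f*F_j)(\chi)\rangle=\int_{\overline N}\big\langle w'(\chi)_\chi(a_j\bar na_j^{-1}),\,v'(\chi)_\chi(\bar n)\big\rangle\,\mathrm d\bar n .\]
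The integral runs over a fixed compact set. As $j\to\infty$, it converges uniformly on $\Omega$ to
\[\langle w'(\chi)_\chi(e),c(\chi)\rangle=[E_{c(\chi)}w,f]_\chi .\]
Define $\Phi f\in\Hc$ by $\langle w,\Phi f(\chi)\rangle=[E_{c(\chi)}w,f]_\chi$ for all $w\in I$. The sequence $S_j(f*F_j)$ is bounded by \eqref{eq:S} and \eqref{eq:young}, so we have proved that
\begin{equation}\label{eq:weak}
S_j(f*F_j)\to\Phi f\quad\text{weakly in }\Hc,\qquad f\in C_c(G).
\end{equation}

Now take $y_m\in C_c(G\times X)$ with $y_m\to y$. The operator $\Lambda_o(y_m)$ preserves $C_c(G)$. It commutes with $\rho(N)$ by \eqref{eq:covariance}, because $N$ fixes $o$. Therefore
\[S_j\big(T-\Lambda_o(y_m)\big)(f*F_j)=T_dS_j(f*F_j)-S_j\big((\Lambda_o(y_m)f)*F_j\big).\]
Let $j\to\infty$. By \eqref{eq:S}, \eqref{eq:young} and \eqref{eq:weak},
\[\|T_d\Phi f-\Phi(\Lambda_o(y_m)f)\|_{\Hc}\leq C\,\|y-y_m\|\]
with $C$ independent of $m$. On the other hand, \eqref{eq:adjoint} shows that for $w\in I$,
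\[\langle w,\Phi(\Lambda_o(y_m)f)(\chi)\rangle=[\theta_\chi(y_m)^*E_{c(\chi)}w,f]_\chi\to[\theta_\chi(y)^*E_{c(\chi)}w,f]_\chi\]
uniformly on $\Omega$. Consequently
\[[E_{c(\chi)}T_d(\chi)^*w,f]_\chi=[\theta_\chi(y)^*E_{c(\chi)}w,f]_\chi\quad\text{for almost every }\chi\in\Omega .\]
Let $w$ run through a countable dense subset of $I$, and $f$ through a countable subset of $C_c(G)$ that separates the locally integrable functions. We obtain $E_{c(\chi)}T_d(\chi)^*=\theta_\chi(y)^*E_{c(\chi)}$ almost everywhere. Together with \eqref{eq:schur}, this gives \eqref{eq:formula}.
\end{proof}

\begin{theorem}\label{thm:reductive}
Connected semisimple Lie groups with finite centre and connected reductive $p$-adic groups have the ITAP.
\end{theorem}

\begin{proof}
Let $T\in\Ic(G)$. By Propositions \ref{prop:range} and \ref{prop:continuous}, we may take all the fields $T_d$ to be norm continuous. They are then bounded by $\|T\|$ and $W_d$-invariant at every point, since the $U_{w,\chi}$ are strongly continuous. For $f\in C_c(G)$, the Plancherel transform $\pi_{d,\chi}(f)T_d(\chi)$ of $\lambda(f)T$ therefore belongs to the $c_0$-sum in Theorem \ref{thm:HC}(ii). So $\lambda(f)T\in C^*_r(G)$. Finally, $\lambda(f)T\to T$ in norm as $f$ runs through an approximate identity, because $T\in\Lambda_o(\Ac(G))$.
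\end{proof}

\section{Lie groups and equivariant Roe algebras}\label{sec:Lie}

We first collect the structural facts that Mackey's method requires.

\begin{lemma}\label{lem:structure}
Let $G=N\rtimes S$, where $N$ is a connected nilpotent Lie group and $S$ is a connected semisimple Lie group with finite centre.
\begin{itemize}
\item[(i)] The $G$-orbits in $\widehat N$ are separated by countably many invariant open sets.
\item[(ii)] The stabilizer $G_\kappa$ of any $\kappa\in\widehat N$ has finitely many components, and its Levi subgroups have finite centre.
\item[(iii)] After $S$ is replaced by a suitable finite connected cover, every $G$-fixed $\kappa\in\widehat N$ extends to a unitary representation of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
The Kirillov correspondence identifies $\widehat N$ equivariantly and homeomorphically with a subspace of $\mathfrak n^*/N$ \cite{Brown}.

(i) The image of $G$ in $\mathrm{GL}(\mathfrak n^*)$ is generated by a connected unipotent group and a connected semisimple group. It is thus the identity component of a real algebraic group, and its orbits are locally closed. So $\mathfrak n^*/G$ is a second countable $T_0$-space.

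(ii) Let $\kappa$ correspond to the orbit $N\ell$. Then $G_\kappa=N\rtimes S_\kappa$ with $S_\kappa=\{s\in S:s\ell\in N\ell\}$. The image of $S_\kappa$ in $\mathrm{GL}(\mathfrak n^*)$ is semialgebraic and hence has finitely many components. So does the kernel of $S\to\mathrm{GL}(\mathfrak n^*)$, because it is a closed normal subgroup and $S$ has finite centre. This proves the first claim. By Malcev's theorem, a Levi subgroup of $G_\kappa$ is conjugate to a subgroup of $S$. Its image in the adjoint group of $S$ is linear and semisimple, so its centre is finite.

(iii) If $\kappa$ is fixed, then the stabilizer $G_\ell$ maps onto $S$ and therefore contains a Levi subgroup of $G$. This subgroup is conjugate to $S$ under $N$, so we may assume that $S$ fixes $\ell$. By Duflo's theorem \cite{Duflo}, the action of a group of automorphisms fixing $\ell$ is implemented on the space of $\kappa$ by a unitary representation of a twofold cover. The finite cover of $S$ that corresponds to $2\pi_1(S)\subseteq\pi_1(S)$ maps to every twofold cover, and so it works for all fixed $\kappa$.
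\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Case (b) is contained in Theorem \ref{thm:reductive}. In case (a) we argue by induction on $\dim G$. By Corollary \ref{cor:extension} we may assume that $G$ is connected.

Let $N$ be the nilradical and $S$ a Levi subgroup. The Lie algebra of $G/N$ is the direct sum of $\mathfrak s$ and its centre. The composition $S\to G/N\to\operatorname{Int}(\mathfrak s)$ is a finite covering, so $S\to G/N$ is proper. Thus $NS$ is a closed normal subgroup with abelian quotient. It is the quotient of $N\rtimes S$ by a finite normal subgroup. By Corollary \ref{cor:extension} and Remark \ref{rem}(c), we may therefore assume that $G=N\rtimes S$ and that $S$ has been replaced by the cover from Lemma \ref{lem:structure}(iii). We choose $P\supseteq N$, so that $N$ acts trivially on $X$.

Suppose that $y\in\Fc(G)\setminus C^*_r(G)$, and let $\theta$ and $(\pi,\varphi)$ be as in Lemma \ref{lem:extreme}. Since $N$ is of type I, the restriction $\pi|_N$ determines a $G$-covariant projection-valued measure $E$ on $\widehat N$ with values in the centre of $\pi(N)''$. It commutes with $\varphi$, because $\pi(N)$ does. The projections attached to invariant Borel sets lie in $\pi(G)''\cap\theta(\Ac(G))'$ and are hence trivial. By Lemma \ref{lem:structure}(i), $E$ is concentrated on a single orbit $G\kappa\cong G/H$, where $H:=G_\kappa$. We show that $\theta(y)\in\pi(G)''$, which is a contradiction.

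Assume first that $H\neq G$. Then $\dim H<\dim G$, so $H$ has the ITAP by Lemma \ref{lem:structure}(ii) and the induction hypothesis. By the imprimitivity theorem \cite{Green,Mackey}, $\theta$ is induced from a covariant pair $(\tau,\varphi_0)$ for $H$, and the operators commuting with both $\pi(G)$ and $E$ are exactly the $\Ind B$ with $B\in\tau(H)'$. As $E$ takes values in $\pi(G)''$, these operators make up all of $\pi(G)'$. Lemma \ref{lem:induction} now gives $\theta(y)\in\pi(G)''$.

Assume next that $H=G$. Then $\pi|_N$ is a multiple of $\kappa$, and $\kappa$ has an extension $\tilde\kappa$ to $G$. Hence
\begin{equation}\label{eq:tensor}
(\pi,\varphi)=(\tilde\kappa\otimes\pi',\,1\otimes\varphi')
\end{equation}
for a covariant pair $(\pi',\varphi')$ for $S=G/N$, and $\pi(G)'=1\otimes\pi'(S)'$. Let $\psi$ be a vector functional on the operators on $\Hc_\kappa$. For $b\in C_c(G\times X)$ put
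\[(R_\psi b)(s,z):=\int_Nb(ns,z)\,\psi(\tilde\kappa(ns))\,\mathrm dn .\]
Any covariant pair $(\pi',\varphi')$ for $S$ defines a representation $\theta$ of $\Ac(G)$ through \eqref{eq:tensor}, and
\begin{equation}\label{eq:slice}
(\varphi'\rtimes\pi')(R_\psi b)=(\psi\otimes\mathrm{id})(\theta(b)).
\end{equation}
So $R_\psi$ extends to a bounded map $\Ac(G)\to\Ac(S)$, and \eqref{eq:slice} remains valid.

We claim that $R_\psi y\in\Fc(S)$. If $(\pi',\varphi')$ is the pair that defines $\Lambda_z^S$, then \eqref{eq:tensor} is equivalent to the pair induced from $(\kappa,\ev_z)$ on $N$, by a unitary that does not depend on $z$. The amenable group $N$ has the ITAP. Apply Lemma \ref{lem:induction} to $(\kappa\oplus\kappa,\ev_z\oplus\ev_{z'})$, with $B$ the flip of the two summands. It shows that $y$ has the same image in the representations induced from $(\kappa,\ev_z)$ and $(\kappa,\ev_{z'})$. The claim follows from \eqref{eq:slice}.

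By Theorem \ref{thm:reductive} and Lemma \ref{lem:F}, we get $R_\psi y\in C^*_r(S)$. For the original representation $\theta$, formula \eqref{eq:slice} shows that all slices $(\psi\otimes\mathrm{id})(\theta(y))$ lie in $\pi'(S)''$. Thus $\theta(y)$ commutes with $1\otimes\pi'(S)'=\pi(G)'$, as required.

Hence $\Fc(G)=C^*_r(G)$, and Proposition \ref{prop:range} completes the proof.
\end{proof}

Recall that the Roe algebra in Theorem \ref{thm:B} is the norm closure of the operators $T$ on $\Ec$ that have finite propagation and for which $\phi T$ and $T\phi$ are compact for all $\phi\in C_c(Z)$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
(i) Let $f\in C_c(G)$. The product of a band operator and the locally compact operator $\lambda(f)$, in either order, is locally compact. Passing to limits, we see that $T\lambda(f)$ and $\lambda(f)T$ lie in $\Ic(G)=C^*_r(G)$. So $T$ is a multiplier. If $\|\lambda(g)T-T\|\to0$, then $\lambda(f)T\to T$ along an approximate identity, and $T\in C^*_r(G)$. The converse is clear.

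(ii) Let $U$ be the representation of $G$ on $\Ec$. Choose a real function $c\in C_c(Z)$ with $\int_Gc(s^{-1}z)^2\,\mathrm ds=1$ for all $z$. The formula
\[(W\xi)(s):=\Delta(s)^{-1/2}\,c\,U(s)\xi\]
defines an isometry $W\colon\Ec\to L^2(G)\otimes\Ec$ that intertwines $U$ and $\rho\otimes1$. The value $(W\xi)(s)$ depends only on the restriction of $\xi$ to $s^{-1}\supp c$. Since the action is proper and isometric, the distance between $s^{-1}\supp c$ and $t^{-1}\supp c$ stays bounded exactly when $st^{-1}$ stays in a compact set. It follows that $T\mapsto WTW^*$ sends locally compact operators of finite propagation to locally compact band operators, and that $B\mapsto W^*BW$ does the reverse.

Let $T$ be an invariant element of the Roe algebra. Proposition \ref{prop:range} gives $WTW^*\in\Lambda_o(\Ac(G))\otimes\Kf(\Ec)$. So $WTW^*$ is the norm limit of its compressions by $1\otimes q$, where $q$ runs through finite rank projections. The matrix entries of these compressions lie in $\Ic(G)=C^*_r(G)$. Therefore $T$ is a norm limit of sums of operators $W^*(\lambda(f)\otimes k)W$ with $f\in C_c(G)$ and $k\in\Kf(\Ec)$. These operators are invariant, locally compact and of finite propagation.
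\end{proof}

We close with three illustrations.

\begin{example}\label{ex}~
\begin{itemize}
\item[(a)] On a Riemannian symmetric space of noncompact type, an invariant bounded operator on $L^2$ is given by a Weyl group invariant multiplier $m\in L^\infty(\mathfrak a^*)$. By Theorem \ref{thm:B}(i), $m$ has a continuous representative whenever the operator is a norm limit of operators of finite propagation. By Theorem \ref{thm:A}, the operator lies in the Roe algebra if and only if $m$ has a representative in $C_0(\mathfrak a^*)$. There is no restriction on the rank.
\item[(b)] The groups $\SL_n(\R)$, $\SL_n(\mathbb Q_p)$ and $\R^n\rtimes\SL_n(\R)$ with $n\geq3$ have the ITAP but not the AP. The same holds for the semidirect product of the five-dimensional Heisenberg group with $\mathrm{Sp}_4(\R)$. For this group the Schr\"odinger representations are fixed, and the proof passes through the metaplectic group. This is why Section \ref{sec:reductive} has to include nonlinear groups even if one is only interested in linear ones.
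\item[(c)] Let $\Gamma$ be a discrete subgroup of a group $G$ as in Theorem \ref{thm:A}, for instance $\SL_3(\Z)\subseteq\SL_3(\R)$. A Borel fundamental domain $D$ gives $L^2(G)=\ell^2(\Gamma)\otimes L^2(D)$. The map $T\mapsto T\otimes1$ sends band operators to band operators and $\VN(\Gamma)$ into $\VN(G)$. By Theorem \ref{thm:B}(i), the invariant part $\Ic(\Gamma)$ of the uniform Roe algebra consists of multipliers of $C^*_r(G)$. Hence, for every tempered representation $\pi$ of $G$, the restriction $\pi|_\Gamma$ extends canonically to a representation of $\Ic(\Gamma)$ with values in $\pi(G)''$.
\end{itemize}
\end{example}

\appendix

\section{Cocompact amenable subgroups and partitions of unity}

The following lemma is a $P$-equivariant form of property A for locally compact groups (cf.\ \cite{DL}), combined with the usual commutator estimate for band operators (cf.\ \cite{SW}).

\begin{lemma}\label{lem:partition}
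Under Assumption \ref{ass} there are nonnegative functions $f_j\in C_c(G)$ with $\int_Pf_j(sp)^2\,\mathrm dp=1$ for all $s\in G$ such that
\[\int_PM_{f_j(\cdot\,p)}\,T\,M_{f_j(\cdot\,p)}\,\mathrm dp\to T\]
in norm for every band-dominated operator $T$ on $L^2(G)\otimes\Ec$.
\end{lemma}

\begin{proof}
Since $G/P$ is compact, there is a nonnegative $\beta\in C_c(G)$ with $\int_P\beta(sp)\,\mathrm dp=1$ for all $s$. Since $P$ is amenable, there are probability densities $m_j\in C_c(P)$ with $\|m_j(q^{-1}\cdot)-m_j\|_1\to0$ uniformly for $q$ in compact sets. Define $f_j\geq0$ by $f_j(s)^2:=\int_P\beta(sq)m_j(q^{-1})\,\mathrm dq$. Then
\[f_j(sp)^2=\int_P\beta(sq)\,m_j(q^{-1}p)\,\mathrm dq .\]
So $\zeta_j(s):=f_j(s\,\cdot)$ is a unit vector in $L^2(P)$, and $\|\zeta_j(s)-m_j^{1/2}\|_2\to0$ uniformly for $s$ in compact sets. The number $\|\zeta_j(gs)-\zeta_j(s)\|_2$ depends only on $g$ and $sP$. Hence, for every compact $D\subseteq G$,
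\[\varepsilon_j(D):=\sup_{g\in D,\ s\in G}\|\zeta_j(gs)-\zeta_j(s)\|_2\to0 .\]

Let $V_j$ be the isometry $(V_j\xi)(s):=\xi(s)\otimes\zeta_j(s)$. The integral in the statement equals $V_j^*(T\otimes1)V_j$. It therefore suffices to prove $\|(T\otimes1)V_j-V_jT\|\to0$ for a band operator $T$. Let $C=C^{-1}$ be a compact set as in the definition of a band operator.

Fix a compact symmetric neighbourhood $O$ of $e$ and a maximal family $(s_i)$ such that the sets $Os_i$ are disjoint. Then $G$ has a Borel partition into sets $B_i\subseteq O^2s_i$. Put $D:=O^2CO^2$. Comparing right Haar measures shows that there is a number $r$ such that every set $Ds$ contains at most $r$ of the points $s_i$.

Define $V_j'$ like $V_j$, with $\zeta_j(s)$ replaced by $\zeta_j(s_i)$ on $B_i$. Then $\|V_j-V_j'\|\leq\varepsilon_j(O^2)$. With respect to the partition, the operator $(T\otimes1)V_j'-V_j'T$ has the blocks
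\[M_{1_{B_i}}TM_{1_{B_k}}\otimes\big(\zeta_j(s_k)-\zeta_j(s_i)\big).\]
Such a block vanishes unless $s_is_k^{-1}\in D$, so each row and each column contains at most $r$ nonzero blocks. The Schur test gives
\[\|(T\otimes1)V_j-V_jT\|\leq\big(2\varepsilon_j(O^2)+r\,\varepsilon_j(D)\big)\|T\|\to0 .\qedhere\]
\end{proof}

\end{document}
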